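\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,theorem,enumerate,times}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
{\theorembodyfont{\normalfont}\newtheorem{remark}[theorem]{Remark}}
{\theorembodyfont{\normalfont}\newtheorem{example}[theorem]{Example}}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\pl}{\parallel}

\begin{document}
\title{Improbability of bounded singularities\\ for classical diatomic molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By von Zeipel's theorem, a singular solution of the $n$-body problem that stays bounded
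ends in a collision, and collisions are improbable. In the field of two fixed centers
von Zeipel's theorem fails: a particle can travel between the centers infinitely often
in finite time.

We prove that for {\em any number} of mutually repelling particles in the Coulomb field of
two fixed centers, in dimension two or larger, the bounded singular solutions nevertheless
have Liouville measure zero on every energy surface. Moreover, the orbits confined to a
given ball have finite total measure, and almost all of them are recurrent.
\end{abstract}

%
\section{Introduction}
%
A classical molecule with two clamped nuclei consists of $n$ electrons of masses $m_i>0$
and positions $q_i\in\bR^d$, moving according to the Hamiltonian function
\begin{equation}\label{Ham}
H(p,q):=\sum_{i=1}^n\Big(\frac{\|p_i\|^2}{2m_i}+W_i(q_i)\Big)
+\sum_{1\le i<j\le n}V_{i,j}(\|q_i-q_j\|).
\end{equation}
The external potentials $W_i$ are singular at the two nuclei, also called {\em centers}.
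After a similarity transformation these sit at $s_\pm:=\pm e$, with $e:=(1,0,\ldots,0)$.
The phase space $P$ consists of the points $x=(p,q)$ with $q_i\neq s_\pm$ and $q_i\ne q_j$
for $i\neq j$. The solution starting at $x$ exists up to an {\em escape time}
$T(x)\in(0,\infty]$, and is {\em singular} if $T(x)<\infty$. A singularity is a
{\em collision} if all positions converge as $t\nearrow T(x)$.

For Coulomb forces the quantum dynamics exists for all times, by Kato's theorem \cite{Ka}.
Its classical counterpart would be that the singular initial conditions are
{\em improbable}, that is, of measure zero. For gravitating bodies this is the first
problem in Simon's list \cite{Si}. The question has two parts, as a singular solution may
be bounded or unbounded in space.

Without fixed centers the first part is settled for all $n$. Bounded singularities are
collisions by von Zeipel's theorem \cite{Ze}, and collisions are improbable, as shown by
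Saari \cite{Sa1}, and for wider classes of potentials by Fleischer and Knauf \cite{FK2}
and by Duignan and Quaschner \cite{DQ}. Unbounded singularities exist \cite{Xi,Xu}. They
have been proven to be improbable for four bodies \cite{Sa2,Kn} and, under a condition on
the directions of escape, if all diverging subsystems have four bodies \cite{Qu}.

With fixed centers already the first part was open. Collisions are still
covered by \cite{FK2}. But Xue and Dolgopyat \cite{XD} constructed bounded
{\em non-collision} singularities for two gravitating bodies and two centers. One body
falls ever deeper into the well of a center, and the energy set free accelerates a
messenger that commutes between the centers. For large $n$ there can be many messengers,
colliding with each other at speeds of many different orders. Here we settle the first
part for two centers and an arbitrary number of repelling particles.

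We write $r(q):=\min(\|q-s_+\|,\|q-s_-\|)$ for $q\in\bR^d$.

\begin{definition}\label{def:adm}
The potentials $W_i\in C^2(\bR^d\setminus\{s_+,s_-\},\bR)$ and
$V_{i,j}\in C^2((0,\infty),\bR)$ are {\bf admissible} if
$\lim_{s\searrow0}V_{i,j}(s)=+\infty$, and for some $I>0$
\[
\|\nabla W_i(q)\|\le I\,r(q)^{-2}\quad(r(q)\le1),\qquad\quad
V_{i,j}'(s)\le I\quad(s\le1).
\]
\end{definition}

\begin{example}[Diatomic molecules]\label{ex:Coulomb}\quad\\
The Coulomb potentials
\[
W_i(q)=-\frac{Z_+}{\|q-s_+\|}-\frac{Z_-}{\|q-s_-\|}\ ,\qquad V_{i,j}(s)=\frac1s
\]
are admissible for all nuclear charges $Z_\pm$. One may screen them, add smooth external
potentials, or use pair potentials of Lennard-Jones type. \hfill$\Diamond$
\end{example}

Let $\Sigma_E$ be the energy surface $H^{-1}(E)$ with the rest points removed, and
$\sigma_E$ its Liouville measure. The orbits confined to the ball of radius $R$ start in
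the relatively closed subset
\[
\Bd_{E,R}:=\big\{x\in\Sigma_E\ \big|\ \|q_i(t,x)\|\le R
\mbox{ for all $i$ and all }t\in[0,T(x))\big\}.
\]

\noindent
{\bf Theorem }
{\em Let $n\in\bN$ and $d\ge2$, and let the potentials be admissible. Then for all
$E\in\bR$ and $R>0$
\begin{enumerate}[1.]
\item
$\sigma_E\big(\{x\in\Bd_{E,R}\mid T(x)<\infty\}\big)=0$,
\item
$\sigma_E(\Bd_{E,R})<\infty$,
\item
the orbit of $\sigma_E$--almost every $x\in\Bd_{E,R}$ exists for all $t\in\bR$, stays in
$\Bd_{E,R}$, and is recurrent.
\end{enumerate}}

So almost every solution can be continued for as long as the molecule does not lose an
electron. Note that Part 2 is a dynamical statement. For the molecules of Example
\ref{ex:Coulomb} with $Z_\pm>0$, $n\ge3$ and $R\ge2$, the part of $\Sigma_E$ over the ball has
{\em infinite} measure, since $r^{1-nd/2}$ is not locally integrable on $\bR^d$.

The theorem also applies to larger molecules. We say that a singular orbit {\em visits} the
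point $s\in\bR^d$ if $\liminf_{t\nearrow T(x)}\min_i\|q_i(t,x)-s\|=0$.

\begin{corollary}\label{cor:molecules}
Consider $n$ electrons in the Coulomb field of $K\ge2$ fixed nuclei in $\bR^d$, $d\ge2$. On
every energy surface, the bounded singular orbits that visit at most two nuclei form a
null set.
\end{corollary}

\begin{remark}[What is not proven]\quad\\
We do not treat singularities in which an electron reaches infinity in finite time, so we
do not obtain almost sure completeness of the flow. Nor do we treat orbits that visit three
nuclei. Repulsion between the particles is essential in the proof, which therefore covers
neither the gravitational model of \cite{XD} nor Simon's problem itself.

Bounded non-collision singularities do occur for admissible potentials (Proposition
\ref{prop:model}). Whether they occur for the pure Coulomb potentials of Example
\ref{ex:Coulomb} is not decided here. \hfill$\Diamond$
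\end{remark}

As in \cite{Sa1} and in the Poincar\'e surface method of \cite{FK1}, improbability will
follow from invariance of $\sigma_E$. As for four bodies in \cite{Kn}, it is a bound on
angular momenta that makes the relevant part of phase space small. Our task is to obtain such a
bound for all $n$ particles at once, without following their encounters.

This is done by a virial inequality. The sign of repulsive forces in such inequalities was
exploited by Lavine \cite{Lav}, and the device of flattening a convex function where the
forces are large goes back to Graf \cite{Gr}, see \cite{DG}. Multipliers adapted to two
centers or obstacles were used for wave equations by Soffer and Xiao \cite{SX},
Lafontaine \cite{Laf}, and Lafontaine and Laurent \cite{LL}. Those are gradients. Our main
tool is a monotone vector field that is not a gradient and vanishes at both centers.
\medskip

\noindent
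{\bf Content }\\
Section \ref{sect2} fixes the notation and reduces the theorem to three assertions.
Section \ref{sect3}, which is independent of the rest, constructs a bounded non-collision
singularity. The two assertions about individual orbits are proven in Section \ref{sect4},
and the one about phase space volume in Section \ref{sect5}.

%
\section{Almost sure global existence of bounded orbits}\label{sect2}
%
\subsection{Notation}
We fix $E$ and, without loss of generality, $R\ge2$. We set $N:=\{1,\ldots,n\}$ and
$B_R:=\{q\in\bR^d\mid\|q\|\le R\}$, and denote the maximal flow by $\Phi$. The letters $c,C$
stand for positive constants that may change from line to line. Unless stated otherwise,
they depend only on $H$, $E$, $R$ and an exponent $\kappa$ introduced in Section \ref{sub:field}.

Vectors in $\bR^d$ are split as $q=(q^\pl,q^\perp)\in\bR\times\bR^{d-1}$. Let
$S:=[-1,1]\times\{0\}$ be the segment joining the centers, and
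\[
\rho(q):=\operatorname{dist}(q,S).
\]
Then on $B_R$
\begin{equation}\label{geom}
\|q^\perp\|\le\rho\le r\le R+1\quad\mbox{and}\quad
\big||q^\pl|-1\big|\le r\le\big||q^\pl|-1\big|+\rho ,
\end{equation}
with $r=\rho$ if $|q^\pl|\ge1$. Integrating the inequalities of Definition \ref{def:adm},
we get
\begin{equation}\label{pot}
\|\nabla W_i\|\le \frac C{r^{2}},\ \ |W_i|\le \frac Cr\ \mbox{ on }B_R,\qquad
V_{i,j}'\le C,\ \ V_{i,j}\ge-C\ \mbox{ on }(0,2R].
\end{equation}
So with $r_{\min}:=\min_{i\in N}r(q_i)$, the points of $H^{-1}(E)$ with $q\in B_R^n$ satisfy
\begin{equation}\label{energy}
\|p_i\|^2\le C/r_{\min}\quad\mbox{and}\quad V_{i,j}(\|q_i-q_j\|)\le C/r_{\min}.
\end{equation}

The central quantity of the proof is the phase space function
\[
\Lambda:=\max_{i\in N}\Lambda_i\quad\mbox{with}\quad
\Lambda_i:=r(q_i)\,\|p_i^\perp\|+\rho(q_i)\,|p_i^\pl| .
\]
$\Lambda_i$ dominates the angular momentum of particle $i$ about the nearer center. If it
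is bounded, a fast particle is either close to a center, or it is close to $S$ and moves
nearly parallel to $S$.

\subsection{Three assertions}
For $\ell>0$ and $\lambda\ge1$ let
\[
Z(\ell,\lambda):=\{x\in\Sigma_E\mid q\in B_R^n,\ r_{\min}\le\ell,\ \Lambda\le\lambda\}.
\]
We will show that there are constants $C_1,C_2,C_3$, independent of $x$, with the following
properties. Functions of $t$ are evaluated along the orbit of $x$.
\begin{enumerate}
\item[\bf (B1)]
If $x\in\Bd_{E,R}$ and $T:=T(x)<\infty$, then $r_{\min}(t)\le C_1(T-t)^{2/3}$ on $[0,T)$, and
\begin{equation}\label{B1}
\int_0^T(T-t)^{2\vep-1}\Lambda(t)^2\,dt<\infty\qquad\big(\vep\in(0,1/2)\big).
\end{equation}
\item[\bf (B2)]
If $x\in\Bd_{E,R}$ and $T(x)=\infty$, then
$\ \limsup_{t\to\infty}\frac1t\int_0^t\Lambda(s)^2\,ds\le C_2$.
\item[\bf (B3)]
$\sigma_E\big(Z(\ell,\lambda)\big)\le C_3\,\lambda^{dn}\ell^{7/4}$ for all $\ell>0$ and
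$\lambda\ge1$.
\end{enumerate}

\subsection{Proof of the theorem and its corollary}
For a Borel set $Z\subseteq\Sigma_E$ and $t>0$ consider the {\em sojourn time}
\[
\tau_t(Z,x):=\int_0^{\min(t,T(x))}{\bf 1}_Z\big(\Phi_s(x)\big)\,ds .
\]
The map $\Phi_s$ is injective on $\{x\in\Sigma_E\mid T(x)>s\}$ and preserves $\sigma_E$.
So by Tonelli's theorem
\begin{equation}\label{sojourn}
\int_{\Sigma_E}\tau_t(Z,x)\,d\sigma_E(x)\le t\,\sigma_E(Z).
\end{equation}
\begin{enumerate}[1.]
\item
{\em Singular orbits:}
Set $\vep:=1/(12dn)$ and $Z_k:=Z(2C_12^{-2k/3},2^{\vep k})$ for $k\in\bN$. By (B3),
\[
\sigma_E(Z_k)\le C\,2^{k/12}\,2^{-7k/6}=C\,2^{-13k/12}.
\]
So by \eqref{sojourn} the function $F_t:=\sum_k2^k\tau_t(Z_k,\cdot)$ is integrable, and thus
finite almost everywhere.

Now let $x\in\Bd_{E,R}$ with $T=T(x)\le t$, and $J_k:=[T-2^{1-k},T-2^{-k}]$ for large $k$.
At the times in $J_k$ at which $\Lambda>2^{\vep k}$, the integrand in \eqref{B1} is at least
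$2^{k-1}$. As its integral over $J_k$ tends to zero, these times have measure $o(2^{-k})$.
At all other times in $J_k$ the orbit is in $Z_k$, by the bound on $r_{\min}$ in (B1).
Thus $2^k\tau_t(Z_k,x)\ge1/2$ for all large $k$, and $F_t(x)=\infty$.
Taking the union over $t\in\bN$, we obtain Part 1.
\item
{\em Finite measure:}
Let $B:=\{x\in\Bd_{E,R}\mid T(x)=\infty\}$ and $Z:=Z(R+1,\sqrt{2C_2+1})$. By (B2) and
Markov's inequality, $\liminf_{t\to\infty}\tau_t(Z,x)/t\ge1/2$ on $B$. Fatou's lemma,
\eqref{sojourn} and (B3) give $\sigma_E(B)\le2\sigma_E(Z)<\infty$. With Part 1, this is Part 2.
\item
{\em Recurrence:}
The sets $\Phi_k(B)\subseteq B$ decrease with $k\in\bN$, and all have the finite measure
$\sigma_E(B)$. So their intersection has full measure in $\Bd_{E,R}$. It consists of the
complete orbits in $\Bd_{E,R}$, and Poincar\'e's recurrence theorem applies to it.
\hfill$\Box$
\end{enumerate}

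\noindent
\textbf{Proof of Corollary \ref{cor:molecules}:}
Choose two nuclei and $k\in\bN$, and smooth the potentials of the other nuclei inside the
balls of radius $1/k$ about them. After a similarity transformation the resulting potentials
are admissible. An orbit that visits none of the other nuclei keeps a positive distance from
them on $[0,T(x))$. So for large $k$ it is a bounded singular orbit of the smoothed system,
and the two Hamiltonian functions agree near it. There are countably many choices, and each
contributes a null set. \hfill$\Box$

%
\section{A model for bounded non-collision singularities}\label{sect3}
%
The following example shows that Part 1 of the theorem cannot be reduced to the
improbability of collisions. We first prescribe the motion of the captured particle, and
afterwards find a potential that produces it.

\begin{prop}[Failure of von Zeipel's theorem]\label{prop:model}\quad\\
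For $n=2$ and $d\ge2$ there are admissible potentials and a bounded singular orbit for
which $q_2(t)$ has no limit as $t\nearrow T$.
\end{prop}
\textbf{Proof:}
Both masses are one. Let $V=V_{1,2}$ be smooth and non-increasing, with $V=1$ on $[1/2,2]$
and $V(s/16)=4V(s)$. Then $|V'(s)|\le Cs^{-3/2}$, and with $\ell_k:=16^{-k}$ we have $V=4^k$ on
the {\em plateau} $[\ell_k/2,2\ell_k]$. Let $W_2$ be a smooth non-increasing function of
$\|q-s_+\|$ that equals $1/\|q-s_+\|$ near $s_+$ and vanishes for $\|q-s_+\|\ge1$.

We place the particles on the axis, at $q_1=s_--\xi e$ and $q_2=s_-+ye$ with $\xi>0$ and
$0<y<2$. For the moment $\xi(t)$ is at our disposal, and $y$ solves
\[
\textstyle\ddot y=-V'(\xi+y)-\frac{d}{dy}W_2(s_-+ye).
\]
For large $k$ we alternate between two steps.
\begin{enumerate}[1.]
\item
{\em The flight:}
Initially $\xi=\ell_k$, $y\in[\frac14\ell_k,\frac34\ell_k]$ and $\dot y=1$. If $\xi$ is kept
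constant, particle 2 has energy $4^k+\frac12$. It is reflected near $s_+$ and comes back to
$y=\ell_{k+1}/2$ with velocity $-1$. This takes time ${\cal O}(2^{-k})$: the speed is at
least $1$ for $y\le8\ell_k$ and at least $2^k$ for $8\ell_k\le y\le2-4^{1-k}$, and for larger
$y$ the force is at least $16^{k-1}-C$.

Instead we let $\xi$ decrease at a constant speed $\vep_k\in(0,1]$. This can only increase
the energy of particle 2. By continuity and compactness of the set of initial data, for
$\vep_k$ small the flight still takes time ${\cal O}(2^{-k})$, and ends with
\[
\textstyle\xi\in[\frac34\ell_k,\ell_k],\qquad y=\frac12\ell_{k+1},\qquad\dot y=-v\in[-2,-1].
\]
\item
{\em The kick:}
Define $U$ by $(U+v)^2-(U-1)^2=2(4^{k+1}-4^k)$, so that $U$ is of order $4^k=\ell_k^{-1/2}$.
We increase the speed $-\dot\xi$ smoothly to $U$ while $\xi$ decreases to $\frac12\ell_k$,
keep it constant until $\xi=\frac54\ell_{k+1}$, and reduce it smoothly to $\vep_{k+1}$
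while $\xi$ decreases to $\ell_{k+1}$. This can be done in time ${\cal O}(\ell_k^{3/2})$ and
with $|\ddot\xi|\le C\ell_k^{-2}$.

As long as $y\in[\frac14\ell_{k+1},\frac34\ell_{k+1}]$, the distance $s=\xi+y$ lies in a
plateau during the first and the last phase, so that $\dot y$ is constant then. In the middle
phase $\frac12\dot s^2+V(s)$ is conserved. So $\dot s$ increases from $-(U+v)$ to $-(U-1)$,
and $\dot y$ from $-v$ to $1$. In particular $|\dot y|\le2$, and $y$ changes only by
${\cal O}(\ell_k^{3/2})$. Thus $y$ does stay in that interval, and we arrive at initial data
for the flight with index $k+1$.
\end{enumerate}
The total time $T$ is finite, and $y(t)$ accumulates at $0$ and at $2$. The function $\xi$ is
smooth, with $\dot\xi<0$, $\xi\to0$ and $|\ddot\xi|\le C\xi^{-2}$. So
\[
w'\big(\xi(t)\big):=-\ddot\xi(t)-V'\big(\xi(t)+y(t)\big)
\]
defines a smooth function $w$ near zero, with $|w'(\xi)|\le C\xi^{-2}$. We extend it smoothly
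to $(0,\infty)$. Then $W_1(q):=w(\|q-s_-\|)$ is admissible, and $(q_1,q_2)$ solves the
equations of motion of \eqref{Ham}. \hfill$\Box$

%
\section{Dynamics}\label{sect4}
%
In this section $x\in\Bd_{E,R}$ and $T:=T(x)$. We prove (B1) and (B2).

\subsection{Preparatory estimates}
The first claim of (B1) is a quantitative form of Painlev\'e's classical argument.

\begin{lemma}[Approach to the centers]\label{lem:Painleve}
If $T<\infty$, then $r_{\min}(t)\le C_1(T-t)^{2/3}$.
\end{lemma}
\textbf{Proof:}
Let $\ell:=r_{\min}(t)$. By \eqref{energy}, and since $V_{i,j}(s)\to\infty$ for $s\searrow0$,
the points of $H^{-1}(E)$ with $q\in B_R^n$ and $r_{\min}\ge\ell/2$ form a compact subset of
$P$. So $r_{\min}$ reaches the value $\ell/2$ between the times $t$ and $T$. Until then all speeds are at
most $C\ell^{-1/2}$. Thus $T-t\ge c\,\ell^{3/2}$. \hfill$\Box$\\[2mm]
A vector field $X:B_R\to\bR^d$ is {\em monotone} if $\langle X(q)-X(q'),q-q'\rangle\ge0$
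for all $q,q'\in B_R$.

\begin{lemma}[Virial inequality]\label{lem:virial}\quad\\
Let $J\subseteq[0,T)$ be an interval, and let $X:J\times B_R\to\bR^d$ be locally Lipschitz,
with all $X(t,\cdot)$ monotone. Let $A\subseteq N$, and assume $\|q_i-q_j\|\ge\delta>0$ on $J$
for $i\in A$ and $j\notin A$. Then
\begin{equation}\label{def:G}
G(t):=\sum_{i\in A}\langle X_i(t),p_i(t)\rangle\ ,\qquad X_i(t):=X\big(t,q_i(t)\big),
\end{equation}
is locally Lipschitz, and almost everywhere on $J$
\[
\dot G\ge\sum_{i\in A}\Big(m_i\langle\dot X_i,\dot q_i\rangle
-C\,\frac{\|X_i\|}{r(q_i)^2}\Big).
\]
Here $C$ is independent of $X$. It depends on $\delta$ if $A\neq N$.
\end{lemma}
\textbf{Proof:}
We have to bound $\sum_{i\in A}\langle X_i,\dot p_i\rangle$ from below. By \eqref{pot} and
$r\le R+1$, the external force on $i\in A$ and the forces exerted by the particles outside $A$
have norm at most $C/r(q_i)^2$. A pair $i<j$ in $A$ contributes
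\[
-V_{i,j}'(\|q_i-q_j\|)\,\Big\langle X_i-X_j,\frac{q_i-q_j}{\|q_i-q_j\|}\Big\rangle
\ \ge\ -C\,(\|X_i\|+\|X_j\|),
\]
since the inner product is non-negative and $V'_{i,j}\le C$. \hfill$\Box$

\begin{lemma}[Inner and outer particles]\label{lem:inner}\quad\\
If $T<\infty$, the limits $\rho_i^*:=\lim_{t\nearrow T}\rho(q_i(t))$ exist. Call particle $i$
{\bf inner} if $\rho_i^*=0$ and {\bf outer} otherwise. Then the momenta of the outer
particles are bounded.
\end{lemma}
\textbf{Proof:}
For $\eta>0$ the function $(\rho-\eta)_+^2$ is convex. Its gradient $X$ is Lipschitz and
monotone, so that $\langle\dot X_i,\dot q_i\rangle\ge0$. Moreover $\|X\|/r^2\le2/\eta$.
For $A=N$, \eqref{def:G} is the time derivative of
\[
\textstyle\Psi_\eta:=\sum_{i\in N}m_i\big(\rho(q_i)-\eta\big)_+^2 .
\]
By Lemma \ref{lem:virial}, $\Psi_\eta(t)+Ct^2/\eta$ is convex on $[0,T)$. It is bounded, and
so $\psi(\eta):=\lim_{t\nearrow T}\Psi_\eta(t)$ exists.

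Every accumulation point $(\rho_i^*)_{i\in N}$ of $(\rho(q_i(t)))_{i\in N}$ as $t\nearrow T$
satisfies $\psi(\eta)=\sum_im_i(\rho_i^*-\eta)_+^2$ for all $\eta>0$. So the positive
$\rho_i^*$ are the finitely many jump points of $\psi''$. The continuous function
$\rho(q_i(t))$ thus has only finitely many accumulation values, and therefore it converges.

As $\rho$ is $1$--Lipschitz, near time $T$ the outer particles keep a positive distance from
the centers and from the inner particles. Let $H_{\rm out}$ be the sum of their kinetic
energies and their mutual pair potentials. By \eqref{pot}, it bounds their kinetic energy up
to an additive constant, and
\[
\textstyle|\dot H_{\rm out}|\le C\sum_{i\ {\rm outer}}\|p_i\|\le C\,(1+|H_{\rm out}|),
\]
with constants depending on the orbit. Gronwall's inequality finishes the proof. \hfill$\Box$

\subsection{A monotone vector field for two centers}\label{sub:field}
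For smooth functions $\varphi,\psi$ on $\bR^d$, the symmetric part of the derivative of
$\varphi\nabla\psi-\psi\nabla\varphi$ equals $\varphi D^2\psi-\psi D^2\varphi$. So this field
is monotone if $\varphi\ge0$ is concave and $\psi\ge0$ is convex. We take for $\psi$ a function
of $\rho$, and for $\varphi$ a function of $q^\pl$ that vanishes at both centers. The additional
zero compensates for the Coulomb force. Beyond the centers $\varphi$ is negative, and we
correct this by adding $2\rho\nabla\psi$.

Fix $\kappa\in(0,1)$. The field depends on two parameters $\eta,a\in(0,1]$, and
{\em no constant in this subsection depends on them}.

Let $\varphi\in C^2([-R,R],\bR)$ be the even function with $\varphi(\pm1)=0$ and
\[
\varphi''(s)=-\gamma\,\big(\big||s|-1\big|+\eta\big)^{-\kappa},\qquad
\gamma^{-1}:=\int_0^R|s-1|^{-\kappa}\,ds .
\]
Then $|\varphi'|\le1$, and so $|\varphi(s)|\le\big||s|-1\big|$. As
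$-\varphi''\ge\gamma R^{-\kappa}$, we also have $\varphi(s)\ge c(1-|s|)$ on $[-1,1]$. From now
on $\varphi$ and its derivatives are evaluated at $q^\pl$. By \eqref{geom},
\begin{equation}\label{phi}
c\,r\le\varphi+2\rho\le3r\ \mbox{ on }B_R,\qquad\mbox{and}\qquad
-\varphi''\ge c\,r^{-\kappa}\ \mbox{ if }\rho>\eta .
\end{equation}
For $u\ge0$ we set
\[
g(u,a):=u^2b\ ,\quad\mbox{with}\quad b:=(u+a)^{-\kappa}\le a^{-\kappa}.
\]
With $\theta:=u/(u+a)\in[0,1)$ its partial derivatives are
\begin{align*}
g_u&=(2-\kappa\theta)\,ub, &
g_{uu}&=\big(2-4\kappa\theta+\kappa(\kappa+1)\theta^2\big)\,b,\\
g_a&=-\kappa\theta\,ub, &
g_{ua}&=-\kappa\theta\big(2-(\kappa+1)\theta\big)\,b .
\end{align*}
The polynomial in $g_{uu}$ decreases on $[0,1]$ to the value $(1-\kappa)(2-\kappa)$. Thus
\begin{equation}\label{g}
ub\le g_u\le2ub,\qquad g_{uu}\ge(1-\kappa)b,\qquad|g_a|\le ub,\qquad|g_{ua}|\le2b .
\end{equation}
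Let $z(q)$ be the vector from the nearest point of $S$ to $q$, so that $\rho=\|z\|$, and let
$\nu:=z/\rho$. Inserting $u:=(\rho-\eta)_+$, we define
\begin{equation}\label{def:X}
X_a:B_R\to\bR^d,\qquad X_a:=(\varphi+2\rho)\,g_u\,\nu-g\,\varphi'\,e .
\end{equation}
It vanishes for $\rho\le\eta$, and it is locally Lipschitz in $(a,q)$.

Along a $C^1$ curve $t\mapsto q(t)\in B_R$ the functions $z$ and $\rho$ are locally Lipschitz.
We set $Q_\eta:=0$ if $\rho\le\eta$, and otherwise
\[
Q_\eta:=b\,\Big(r\dot\rho^2+r\,\frac u\rho\,\big(\|\dot z\|^2-\dot\rho^2\big)
+u^2r^{-\kappa}(\dot q^\pl)^2\Big).
\]
All three terms are non-negative.

\begin{lemma}[Properties of the vector field]\label{lem:field}\quad\\[-6mm]
\begin{enumerate}[1.]
\item
$X_a$ is monotone, and $\|X_a\|\le7a^{-\kappa}r^2$.
\item
If $t\mapsto a(t)\in(0,1]$ is $C^1$ with $|\dot a|\le1$, then for almost all $t$
\[
\textstyle\big\langle\frac d{dt}X_a(q),\dot q\big\rangle\ge c\,Q_\eta-Ca^{-\kappa}.
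\]
\item
If $a\equiv1$, then $\langle X_a(q),\dot q\rangle^2\le C\,Q_\eta$ for almost all $t$.
\end{enumerate}
\end{lemma}
\textbf{Proof:}
By \eqref{phi}, \eqref{g} and $u\le r$ we have $\|X_a\|\le6rub+u^2b\le7a^{-\kappa}r^2$.

The derivative of a Lipschitz function of $t$ vanishes almost everywhere on its zero set.
Applied to $X_a(q)$, this shows that only the times with $\rho>\eta$ need to be considered.
Applied to the first component of
$z=\big(\operatorname{sign}(q^\pl)(|q^\pl|-1)_+\,,\,q^\perp\big)$, it gives
\[
\dot z=\big({\bf 1}_{\{|q^\pl|>1\}}\,\dot q^\pl\,,\,\dot q^\perp\big)
\]
almost everywhere. Thus $\langle\dot z,\dot q\rangle=\|\dot z\|^2$ and
$\langle z,\dot q\rangle=\langle z,\dot z\rangle=\rho\dot\rho$, so that
\[
\langle\nu,\dot q\rangle=\dot\rho\qquad\mbox{and}\qquad
\langle\dot\nu,\dot q\rangle=\big(\|\dot z\|^2-\dot\rho^2\big)/\rho .
\]
When we differentiate \eqref{def:X}, the two mixed terms $\pm g_u\varphi'\dot\rho\,\dot q^\pl$
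cancel, and there remains
\begin{align}
\textstyle\big\langle\frac d{dt}X_a(q),\dot q\big\rangle
={}&2g_u\dot\rho^2
+(\varphi+2\rho)\Big(g_{uu}\dot\rho^2+\frac{g_u}\rho\big(\|\dot z\|^2-\dot\rho^2\big)\Big)
-g\varphi''(\dot q^\pl)^2\nonumber\\
&+\dot a\,\Big((\varphi+2\rho)g_{ua}\dot\rho-g_a\varphi'\dot q^\pl\Big).\label{identity}
\end{align}
By \eqref{phi} and \eqref{g}, the first line on the right hand side is at least $2c\,Q_\eta$
for some $c>0$. For constant $a$, integration along the segment between two points of $B_R$
now shows that $X_a$ is monotone.

The modulus of the second line of \eqref{identity} is at most
\[
Y:=b\,\big(6r|\dot\rho|+u|\dot q^\pl|\big).
\]
Since $r\le R+1$, we have $Y^2\le Cb\,Q_\eta\le Ca^{-\kappa}Q_\eta$. So
$Y\le c\,Q_\eta+Ca^{-\kappa}$, proving Part~2. Finally
$|\langle X_a,\dot q\rangle|=|(\varphi+2\rho)g_u\dot\rho-g\varphi'\dot q^\pl|\le uY$,
which gives Part 3. \hfill$\Box$\\[2mm]
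Now let the curve avoid the centers. Almost everywhere on $\{\rho=0\}$ we have $\dot z=0$. So for
almost all $t$
\begin{equation}\label{def:Q}
\lim_{\eta\searrow0}Q_\eta=Q:=(\rho+a)^{-\kappa}
\Big(r\|\dot z\|^2+\rho^2r^{-\kappa}(\dot q^\pl)^2\Big).
\end{equation}
Multiplying by $r^\kappa(\rho+a)^\kappa$ and using $r\le R+1$, we see that
\begin{equation}\label{DQ}
D:=r\|\dot z\|+\rho|\dot q^\pl|\qquad\mbox{satisfies}\qquad D^2\le C\,(r\rho+a)^\kappa\,Q .
\end{equation}
Along the curve $q_i$ we denote these functions by $Q_{\eta,i}$, $Q_i$ and $D_i$. As
$\|\dot z\|\ge\|\dot q^\perp\|$,
\begin{equation}\label{LD}
\Lambda_i\le m_iD_i .
\end{equation}

\subsection{Proof of assertion (B1)}
Let $T<\infty$. In view of Lemma \ref{lem:Painleve}, it remains to show \eqref{B1}, and we do this
for each $\Lambda_i$. For outer particles $\Lambda_i$ is bounded, by Lemma \ref{lem:inner}.
Let $A$ be the set of inner particles. Choose $t_0\in[0,T)$ with $T-t_0\le1$, so that on
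$J:=[t_0,T)$ the distances between inner and outer particles are bounded below. We set
\[
\kappa:=\sqrt{1-2\vep}\qquad\mbox{and}\qquad a(t):=T-t .
\]
In this subsection constants may depend on the orbit, but not on $\eta$.
\begin{enumerate}[1.]
\item
{\em The $Q_i$ are integrable:}
Define $G$ by \eqref{def:G} with $X(t,\cdot):=X_{a(t)}$. By Lemmas \ref{lem:virial} and
\ref{lem:field},
\[
\textstyle\dot G\ge c\sum_{i\in A}Q_{\eta,i}-C\,(T-t)^{-\kappa}.
\]
The last term is integrable, and $|G(t_0)|\le C$. For $t$ close to $T$ all inner particles
satisfy $\rho\le\eta$, so that $G(t)=0$. Therefore $\int_JQ_{\eta,i}\,dt\le C$, and by
\eqref{def:Q} and Fatou's lemma
\begin{equation}\label{Qint}
\int_JQ_i\,dt<\infty\qquad(i\in A).
\end{equation}
\item
{\em The inner particles are close to $S$:}
For $i\in A$ let $f:=r(q_i)\rho(q_i)+a$. Since
$\rho\|\dot q_i\|\le\rho|\dot q_i^\pl|+r\|\dot q_i^\perp\|\le D_i$ and $r|\dot\rho|\le D_i$,
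we have $|\dot f|\le2D_i+1$. So by \eqref{DQ}
\[
\Big(\frac d{dt}f^{1-\kappa/2}\Big)^2\le f^{-\kappa}(2D_i+1)^2\le C\,(Q_i+a^{-\kappa}),
\]
which is integrable over $J$. As $f(t)\to0$ for $t\nearrow T$, the Cauchy--Schwarz inequality
on $[t,T)$ yields $f^{1-\kappa/2}\le Ca^{1/2}$. Because $\kappa(2-\kappa)\le1$ and $a\le1$,
\[
f\le Ca^{1/(2-\kappa)}\le Ca^{\kappa}.
\]
\item
{\em Conclusion:}
We insert this into \eqref{DQ} and use \eqref{LD}:
\[
\Lambda_i^2\le Ca^{\kappa^2}Q_i=C\,(T-t)^{1-2\vep}\,Q_i .
\]
So \eqref{B1} follows from \eqref{Qint}. \hfill$\Box$
\end{enumerate}

\subsection{Proof of assertion (B2)}
Let $T=\infty$. We take $A:=N$, $a:=1$ and $\kappa:=1/2$, and define $G$ by \eqref{def:G} with
the field $X_a$. By Lemmas \ref{lem:virial} and \ref{lem:field},
\begin{equation}\label{Riccati}
\textstyle\dot G\ge c\sum_{i\in N}Q_{\eta,i}-C\qquad\mbox{and}\qquad
G^2\le C\sum_{i\in N}Q_{\eta,i}\,,
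\end{equation}
where now the constants depend neither on $\eta$ nor on the orbit. So $\dot G\ge c'G^2-C'$.
If $G$ exceeded $(2C'/c')^{1/2}$ at some time, then $\dot G\ge c'G^2/2$ from that time on, and
$G$ would become infinite in finite time. This is impossible, and thus $G\le(2C'/c')^{1/2}$.

Moreover $|G(0)|\le C\|p(0)\|$. We integrate the first inequality in \eqref{Riccati} and let
$\eta\searrow0$. By Fatou's lemma
\[
\int_0^t\sum_{i\in N}Q_i\,ds\le C\,\big(t+1+\|p(0)\|\big)\qquad(t>0).
\]
Since $\Lambda_i^2\le C\,Q_i$ by \eqref{DQ} and \eqref{LD}, this proves (B2). \hfill$\Box$

%
\section{The volume estimate}\label{sect5}
%
The particle closest to a center contributes a small factor to the measure of
$Z(\ell,\lambda)$. The point of the bound on $\Lambda$ is that each of the others costs only
an arbitrarily small power of its maximal speed. This is why $n$ is not restricted.
\medskip

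\noindent
\textbf{Proof of assertion (B3):}
We can assume $\ell\le R+1$. By summing over the values $2^{-j}\ell$ $(j\ge0)$ and over the index
of the closest particle, it suffices to estimate the measure of
\[
Z':=\{x\in Z(\ell,\lambda)\mid r_{\min}=r(q_1)>\ell/2\}.
\]
By \eqref{energy}, on $Z'$ all momenta satisfy $\|p_i\|\le p_{\max}:=C\ell^{-1/2}$.

The set $\{p_1=0\}$ has codimension $d\ge2$ in $P$, so that it meets the hypersurface
$\Sigma_E$ in a null set. On its complement the equation $H=E$ determines $\|p_1\|$ as a
function of $\omega:=p_1/\|p_1\|\in S^{d-1}$ and the remaining variables, and
\[
d\sigma_E=m_1\|p_1\|^{d-2}\,d\omega\,dq_1\prod_{i=2}^ndp_i\,dq_i .
\]
\begin{enumerate}[$\bullet$]
\item
We bound the density by $m_1p_{\max}^{d-2}$. Then integration over $\omega$ and $q_1$ gives at most
$C\,p_{\max}^{d-2}\,\ell^d\le C\,\ell^{1+d/2}\le C\,\ell^2$.
\item
Let $i\ge2$ and $\beta:=1/(2n)$. From $\Lambda_i\le\lambda$ and \eqref{geom} we get
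\[
\|p_i^\perp\|\le\frac\lambda{r(q_i)}\qquad\mbox{and}\qquad
|p_i^\pl|\le\min\Big(p_{\max},\frac\lambda{\|q_i^\perp\|}\Big)
\le\lambda\,p_{\max}^\beta\,\|q_i^\perp\|^{\beta-1}.
\]
So integration over $(p_i,q_i)$ gives at most
\[
C\lambda^dp_{\max}^\beta\int_{B_R}\|q^\perp\|^{\beta-1}\,r(q)^{1-d}\,dq .
\]
In polar coordinates about the two centers, the last integral is bounded by
\[
2\int_0^{R+1}s^{\beta-1}\,ds\ \int_{S^{d-1}}\|\omega^\perp\|^{\beta-1}\,d\omega .
\]
This is finite, since $\beta>0$ and $1-\beta<d-1$.
\end{enumerate}
As $p_{\max}^{\beta(n-1)}\le C\ell^{-1/4}$ and $\lambda\ge1$, the product of these factors
yields $\sigma_E(Z')\le C\lambda^{dn}\ell^{7/4}$. This proves (B3), and with it the theorem.
\hfill$\Box$

\end{document}
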